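\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.38in]{geometry}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Zhat}{\widehat{\mathbf{Z}}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\SH}{\mathscr{SH}}
\newcommand{\SW}{\mathscr{SH}^{\mathrm{fin}}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hom}{\mathrm{Hom}}
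\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}

\title[The centre of the stable homotopy category]{On the centre of the stable homotopy category\\ and self-equivalences of finite spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the graded centre of the stable homotopy category is strictly larger than the ring of stable stems: it contains an uncountable group of natural maps $X\to\Sigma X$. We also show that the homotopy category of finite spectra has uncountably many symmetric monoidal self-equivalences, and as a result uncountably many triangulations.
\end{abstract}

\maketitle

The \emph{graded centre} $Z^*(\mathscr{T})$ of a triangulated category $\mathscr{T}$ consists in degree $k$ of the natural transformations $\id\to\Sigma^k$ that commute with suspension up to the sign $(-1)^k$. It has mostly been studied for derived and stable module categories, where one compares it to Hochschild cohomology (see e.g.\,\cite{BF,KY,Linckelmann}). For the stable homotopy category $\SH$, the comparison is with the stable stems: smashing with a map $S\to S^k$ defines a ring homomorphism
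\begin{equation}\label{equ:comparison}
\pi_{-*}(S)\lra Z^*(\SH),
\end{equation}
which is split by evaluation at the sphere spectrum $S$. Its image accounts for all homotopy coherent natural transformations (see \cite{Szymik} for the relation between the two kinds of centres). This raises the question whether \eqref{equ:comparison} is an isomorphism. A companion question is whether $\SH$, or its full subcategory $\SW$ of finite spectra, has self-equivalences other than the suspensions. We settle the first question, and the second one for $\SW$.

\begin{remark*}
All categories, functors, and natural transformations below are ordinary ones. We suspend on the right, so an element of $Z^k(\SH)$ is a natural collection of homotopy classes $\phi_X\colon X\to S^k\wedge X$ with $\phi_{X\wedge S^1}=\phi_X\wedge S^1$. This is equivalent to the sign rule above.
\end{remark*}

The map \eqref{equ:comparison} fails to be surjective in a degree in which its source $\pi_{-1}(S)$ vanishes. Writing $\Zhat$ for the profinite integers, we prove:

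\begin{atheorem}\label{athm:centre}
There is an injective homomorphism $\Zhat/\Z\to Z^1(\SH)$.
\end{atheorem}

\begin{remark*}
We show somewhat more.
\begin{enumerate}
\item These transformations consist of phantom maps, but they are all detected on a single bounded below spectrum of finite type (see Section~\ref{sec:detection}).
\item Without the compatibility with suspension, one obtains a product of countably many copies of $\Zhat/\Z$ (see Section~\ref{sec:general}).
\item Uncountably many of the transformations stay distinct in the $p$-local category, and in the $E(n)$-local category for $n\ge1$ (see Section~\ref{sec:local}).
\item They act as derivations for the smash product (see Section~\ref{sec:smash}), and they are the only central elements that factor naturally over rationalisation (see Section~\ref{sec:rational}).
\end{enumerate}
\end{remark*}

Theorem~\ref{athm:centre} rests on the operator that multiplies the $n$th rational homotopy group by $n$. The multiplicative version of this operator leads to self-equivalences:

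\begin{atheorem}\label{athm:equivalences}
There is an injective homomorphism $u\mapsto F_u$ from $\Zhat^\times/\{\pm1\}$ to the group of isomorphism classes of self-equivalences of $\SW$. Each $F_u$ is symmetric monoidal, commutes with suspension, and acts on $\pi_k(S)$ as multiplication by $u^k$. For $u\neq\pm1$, the functor $F_u$ is not exact and does not extend to a self-equivalence of $\SH$.
\end{atheorem}

In particular the triangulation of $\SW$ is not determined by the underlying symmetric monoidal category, and neither is the homotopy type of a mapping cone (see Corollary~\ref{cor:triangulations}).

\begin{remark*}
We comment on earlier work and on what is left open.
\begin{enumerate}
\item Unexpected central elements in algebraic categories were constructed by Linckelmann \cite{Linckelmann} and by Krause--Ye \cite{KY}, notably from Auslander--Reiten triangles. We know of no earlier example for $\SH$. Freyd's generating hypothesis \cite{Freyd} would imply that there is none for $\SW$.
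\item Schwede \cite{Schwede} proved that the triangulated category $\SH$ has a unique model. Balmer \cite{Balmer} obtained several triangulations on a single category by twisting with central units; unlike our construction, this does not change the cones.
\item Our tools are classical: the description of phantom maps in rational terms \cite{Zabrodsky,McGibbon}, regluing of the arithmetic square \cite{SullivanGenetics,Wilkerson}, and grading automorphisms \cite{SullivanInfinitesimal}.
\item We do not compute all of $Z^*(\SH)$. In particular we do not decide whether $Z^0(\SH)=\Z$, nor whether every \emph{exact} self-equivalence of $\SH$ or $\SW$ is a suspension.
\end{enumerate}
\end{remark*}

\section{Theorem \ref{athm:centre} and a refinement}

\subsection{A family of natural phantom maps}
A spectrum $W$ is \emph{rational} if its homotopy groups are $\Q$-vector spaces. It is then a wedge of suspensions of the rational sphere, and for every spectrum $X$ taking homotopy groups gives an isomorphism
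\begin{equation}\label{equ:rational}
[X,W]\cong\textstyle\prod_{n}\Hom(\pi_nX,\pi_nW).
\end{equation}
We write $SA$ for the Moore spectrum of an abelian group $A$. If $A$ is torsion-free, then the smash product induces an isomorphism $A\otimes\pi_*X\cong\pi_*(SA\wedge X)$. By Spanier--Whitehead duality, this implies
\begin{equation}\label{equ:finite}
[X,SA\wedge Y]\cong A\otimes[X,Y]\quad\text{for finite }X.
\end{equation}
The group $C\coloneqq\Zhat/\Z$ is an uncountable $\Q$-vector space, and the element $1\in\Zhat$ gives rise to a cofibre sequence
\begin{equation}\label{equ:cofibre}
S\lra S\Zhat\lra SC\overset{\delta}{\lra}S^1 .
\end{equation}

\begin{definition}
For a function $\lambda\colon\Z\to C$ and a spectrum $X$, let $e^\lambda_X\colon X\to SC\wedge X$ be the map that corresponds under \eqref{equ:rational} to the homomorphisms
\[\pi_nX\lra C\otimes\pi_nX,\qquad x\longmapsto\lambda(n)\otimes x .\]
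We set $\phi^\lambda_X\coloneqq(\delta\wedge X)\circ e^\lambda_X\colon X\to S^1\wedge X$.
\end{definition}

By \eqref{equ:cofibre}, the map $\phi^\lambda_X$ is zero if and only if $e^\lambda_X$ lifts to $S\Zhat\wedge X$.

\begin{lemma}\label{lem:formal}
The maps $\phi^\lambda_X$ have the following properties.
\begin{enumerate}
\item They are natural in $X$ and additive in $\lambda$.
\item They are zero if $\lambda$ is constant.
\item For $m\in\Z$ we have $\phi^\lambda_{X\wedge S^m}=\phi^{\lambda[m]}_X\wedge S^m$, where $\lambda[m](n)\coloneqq\lambda(n+m)$.
\item They are zero if $X$ is finite. In general they are phantom, that is, they vanish on precomposition with any map from a finite spectrum.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (iii) hold already for the maps $e^\lambda_X$, since by \eqref{equ:rational} they can be checked on homotopy groups. If $\lambda$ is constant with value $c\in C=\pi_0(SC)$, then $e^\lambda_X=c\wedge X$ by \eqref{equ:rational}. Hence $\phi^\lambda_X=(\delta\circ c)\wedge X$, which is zero since $\delta\circ c\in\pi_{-1}(S)=0$. This shows (ii). For finite $X$, the map $[X,S\Zhat\wedge X]\to[X,SC\wedge X]$ is surjective by \eqref{equ:finite}, so $e^\lambda_X$ lifts. This is the first part of (iv), and the second follows by naturality.
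\end{proof}

\subsection{A spectrum that detects them}\label{sec:detection}
It remains to see that the $\phi^\lambda_X$ are not always zero. For this we need a spectrum with rational homotopy in two degrees that cannot be scaled independently, even after completion. We obtain one from the $K(1)$-local sphere.

For a prime $p$, let $K_p$ be the localisation of $S$ at the first Morava $K$-theory $K(1)$ at $p$. This is a ring spectrum. For $p$ odd it is the fibre of $\psi^r-1$ on $KU^\wedge_p$, where $r$ generates $\Z_p^\times$ topologically, and for $p=2$ it is the fibre of $\psi^3-1$ on $KO^\wedge_2$ (see \cite[Section 4]{Bousfield} and \cite[Section 8]{Ravenel}). We use only the following consequences:
\begin{itemize}
\item There is a surjection $\pi_0K_p\to\Z_p$ sending $1$ to $1$, whose kernel is finite and is zero for $p$ odd.
\item There is an isomorphism $\pi_{-1}K_p\cong\Z_p$.
\item For fixed $n\neq0,-1$, the group $\pi_nK_p$ is finite, and it is zero for almost all $p$.
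\end{itemize}

Fix a non-empty set $P$ of primes; for Theorem~\ref{athm:centre} it will be the set of all primes. Let $R\subset\Q$ be the ring in which the primes outside $P$ are inverted, and set $\Rhat\coloneqq\prod_{p\in P}\Z_p$. The quotient $\Rhat/R$ is a $\Q$-vector space, and projection induces a surjection $C\to\Rhat/R$. Since $\Rhat$ is torsion-free and has no non-zero divisible subgroup,
\begin{equation}\label{equ:determined}
\text{a homomorphism $\Zhat\to\Rhat$ or $\Rhat\to\Rhat$ is determined by its value on $1$.}
\end{equation}
Consider the ring spectrum $T\coloneqq\prod_{p\in P}K_p$. Its homotopy groups in degrees $n\neq0,-1$ are finite. For $n=0,-1$ we have surjections $\rho_n\colon\pi_nT\to\Rhat$ with finite kernel, and $\rho_0(1)=1$. They satisfy
\begin{equation}\label{equ:multiplicative}
\rho_n(t\cdot y)=\rho_0(t)\,\rho_n(y)\quad\text{for }t\in\pi_0T\text{ and }y\in\pi_nT.
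\end{equation}
Indeed, for fixed $y$ both sides are additive in $t$, vanish on the finite kernel of $\rho_0$, and agree for $t=1$, so \eqref{equ:determined} applies.

\begin{definition}
Let $W$ be the rational spectrum whose homotopy groups are $\Rhat/R$ in degrees $0$ and $-1$ and zero otherwise. Let $T\to W$ be the map given by the reductions of $\rho_0$ and $\rho_{-1}$. We write $J_P$ for its fibre, and $j_P\coloneqq\tau_{\ge-1}J_P$ for the cover of this fibre with homotopy in degrees $\ge-1$.
\end{definition}

The map $T\to W$ is surjective on homotopy groups, so $\pi_nJ_P=\rho_n^{-1}(R)$ for $n=0,-1$ and $\pi_nJ_P=\pi_nT$ otherwise. In particular, if $P$ is the set of all primes, then $j_P$ is bounded below and of finite type.

\begin{lemma}\label{lem:scalars}
Let $X$ be $J_P$ or $j_P$, and let $\iota\colon X\to T$ be the canonical map. Every map $X\to T$ is of the form $t\cdot\iota$ for some $t\in\pi_0T$.
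\end{lemma}

\begin{proof}
Fix $p\in P$ and consider the maps $j_P\to J_P\to T\to K_p$. The cofibre of the first is bounded above, so it is a colimit of finite extensions of Eilenberg--Mac Lane spectra and thus $K(1)$-acyclic. On the homotopy groups of the cofibres of the other two maps, $p$ acts invertibly, so these are $K(1)$-acyclic as well. The component $\iota_p\colon X\to K_p$ of $\iota$ is therefore a $K(1)$-equivalence. So is the unit $S\to K_p$. Since $K_p$ is $K(1)$-local, restriction along these two maps gives bijections
\[[X,K_p]\overset{\cong}{\longleftarrow}[K_p,K_p]\overset{\cong}{\lra}\pi_0K_p .\]
The inverse of the right-hand one sends $t_p$ to multiplication by $t_p$, so every map $X\to K_p$ has the form $t_p\cdot\iota_p$. Now take the product over $P$.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $X$ be $J_P$ or $j_P$. If $\phi^\lambda_X=0$, then $\lambda(0)$ and $\lambda(-1)$ have the same image in $\Rhat/R$.
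\end{proposition}

\begin{proof}
Throughout the proof, $n$ is $0$ or $-1$. The homomorphism $\sigma_n\coloneqq\rho_n\circ\iota_*$ maps $\pi_nX$ onto $R$, so we may choose $x_n\in\pi_nX$ with $\sigma_n(x_n)=1$. By assumption $e^\lambda_X$ has a lift $g\colon X\to S\Zhat\wedge X$. Set
\[g_n\coloneqq(\id\otimes\sigma_n)(g_*x_n)\in\Zhat\otimes R .\]
As $g$ lifts $e^\lambda_X$, the image of $g_n$ in $(\Zhat\otimes R)/R=C\otimes R=C$ is $\lambda(n)$. It thus suffices to show that $g_0$ and $g_{-1}$ have the same image under the ring homomorphism $\mathrm{pr}\colon\Zhat\otimes R\to\Rhat$.

The map $X\to S\Zhat\wedge X$ has rational cofibre, so it is a $K(1)$-equivalence at every prime. Hence $\iota$ extends to a map $\mu\colon S\Zhat\wedge X\to T$. For $a\in\Zhat$ and $x\in\pi_nX$ we have
\[\rho_n\mu_*(a\otimes x)=\mathrm{pr}(a\otimes\sigma_n(x))\]
by \eqref{equ:determined}, since both sides are additive in $a$ and agree for $a=1$. It follows that $\rho_n(\mu g)_*(x_n)=\mathrm{pr}(g_n)$. On the other hand $\mu g=t\cdot\iota$ for some $t\in\pi_0T$ by Lemma~\ref{lem:scalars}, so \eqref{equ:multiplicative} gives
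\[\mathrm{pr}(g_n)=\rho_n(t\cdot\iota_*x_n)=\rho_0(t)\,\sigma_n(x_n)=\rho_0(t).\]
The right-hand side does not depend on $n$, as required.
\end{proof}

\subsection{Proof of a refinement of Theorem \ref{athm:centre}}\label{sec:general}
We can now determine the relations among the $\phi^\lambda$.

\begin{theorem}\label{thm:general}
Let $\lambda\colon\Z\to C$ be a function.
\begin{enumerate}
\item The natural transformation $\phi^\lambda$ is zero if and only if $\lambda$ is constant.
\item It lies in $Z^1(\SH)$ if and only if $\lambda(n)=nc+c'$ for some $c,c'\in C$.
\end{enumerate}
Both statements also hold in the full subcategory of bounded below spectra of finite type.
\end{theorem}

\begin{proof}
One direction of (i) is Lemma~\ref{lem:formal}~(ii). For the other, let $P$ be the set of all primes, so that $\Rhat/R=C$. If $\phi^\lambda$ vanishes on $j_P\wedge S^m$, then $\phi^{\lambda[m]}$ vanishes on $j_P$ by Lemma~\ref{lem:formal}~(iii), so $\lambda(m)=\lambda(m-1)$ by Proposition~\ref{prop:detect}. As $m$ is arbitrary, $\lambda$ is constant.

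By Lemma~\ref{lem:formal}~(i) and (iii), the transformation $\phi^\lambda$ commutes with suspension if and only if $\phi^{\lambda[1]-\lambda}=0$. By the first part, this happens if and only if $\lambda[1]-\lambda$ is constant, which is the condition in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:centre}]
For $c\in C$, let $\varepsilon^c$ be the transformation $\phi^\lambda$ for the function $\lambda(n)=nc$. By Theorem~\ref{thm:general} it lies in $Z^1(\SH)$, and it is zero only if $c=0$. It is additive in $c$ by Lemma~\ref{lem:formal}~(i).
\end{proof}

\begin{remark}
For $c\neq0$, the transformation $\varepsilon^c$ does not lift to the $\infty$-category of spectra. There a natural transformation between colimit-preserving endofunctors is determined by its value on $S$ \cite[1.4.4.6]{Lurie}, and $\varepsilon^c_S=0$.
\end{remark}

\section{Complements to Theorem \ref{athm:centre}}
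We add three complements on the classes $\varepsilon^c$. They concern localisations (Section~\ref{sec:local}), smash products (Section~\ref{sec:smash}), and the extent to which the construction could give more (Section~\ref{sec:rational}).

\subsection{Localised categories}\label{sec:local}
An element of $Z^*(\SH)$ restricts to any full triangulated subcategory.

\begin{theorem}
Let $\mathscr{T}\subset\SH$ be the subcategory of $p$-local spectra, or that of $E(n)$-local spectra at $p$ for some $n\ge1$. The kernel of the evaluation of $Z^1(\mathscr{T})$ at the local sphere is uncountable.
\end{theorem}

\begin{proof}
The local sphere has rational homotopy only in degree $0$, so $\varepsilon^c$ vanishes on it. The spectrum $J_{\{p\}}$ lies in $\mathscr{T}$, being the fibre of a map from a $K(1)$-local spectrum to a rational one. By Proposition~\ref{prop:detect}, the kernel of $c\mapsto\varepsilon^c|_{\mathscr{T}}$ is contained in the kernel of the surjection $C\to\Z_p/\Z_{(p)}$, whose target is uncountable.
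\end{proof}

\subsection{Smash products}\label{sec:smash}
The elements $\phi$ in the image of \eqref{equ:comparison} satisfy $\phi_{X\wedge Y}=\phi_X\wedge Y$. The new ones obey a Leibniz rule instead.

\begin{proposition}
Let $\tau\colon X\wedge S^1\wedge Y\to S^1\wedge X\wedge Y$ be the symmetry. Then
\[\varepsilon^c_{X\wedge Y}=\varepsilon^c_X\wedge Y+\tau\circ(X\wedge\varepsilon^c_Y).\]
\end{proposition}

\begin{proof}
It is enough to prove the analogous identity for the maps $e^\lambda$ with $\lambda(n)=nc$. By \eqref{equ:rational} and the rational K\"unneth theorem, this can be checked on classes $x\wedge y$ with $x\in\pi_mX$ and $y\in\pi_nY$, where it reads $(m+n)c=mc+nc$.
\end{proof}

\subsection{Transformations that factor over rationalisation}\label{sec:rational}
The method gives nothing in other degrees.

\begin{proposition}
Let $\psi_X\colon S\Q\wedge X\to S^k\wedge X$ be a natural transformation on $\SH$. If $k\neq1$, then $\psi=0$. If $k=1$, then the restriction of $\psi$ along $X\to S\Q\wedge X$ is $\phi^\lambda$ for some $\lambda\colon\Z\to C$.
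\end{proposition}

\begin{proof}
Every spectrum receives a rational equivalence from a wedge of spheres, so by naturality $\psi$ is determined by its values on the spheres $S^n$. These lie in $[S\Q,S^k]$. The homotopy groups of $S\Zhat$ have the form $\Zhat\otimes M$ with $M$ finitely generated, and both $\Hom(\Q,-)$ and $\Ext(\Q,-)$ vanish on such groups. By the universal coefficient sequence, there are thus no non-zero maps of any degree from $S\Q$ to $S\Zhat$. So $\delta$ induces an isomorphism $[S\Q,SC\wedge S^{k-1}]\cong[S\Q,S^k]$. The source is zero for $k\neq1$, which proves the first claim.

For $k=1$ the source is $C$. Let $\lambda(n)\in C$ correspond to $\psi_{S^n}$. The maps $e^\lambda_X$ extend uniquely, and hence naturally, to $S\Q\wedge X$. Composing these extensions with $\delta\wedge X$ gives a natural transformation that agrees with $\psi$ on all spheres, and therefore everywhere.
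\end{proof}

\section{Theorem \ref{athm:equivalences}}

\subsection{An arithmetic description of finite spectra}
We first put the arithmetic square into a form that involves only homotopy categories. Write $\A\coloneqq\Zhat\otimes\Q$ and $HX\coloneqq\Q\otimes\pi_*X$. For finite spectra $X$ and $Y$, Serre's finiteness theorem shows that $[X,Y]$ is finitely generated and that $\Q\otimes[X,Y]$ is the space of graded linear maps $HX\to HY$.

\begin{definition}
The category $\G$ has as objects the pairs $(X,V)$ of a finite spectrum $X$ and a graded $\Q$-subspace $V\subset\A\otimes HX$ for which $\A\otimes V\to\A\otimes HX$ is bijective. A morphism $(X,V)\to(X',V')$ is an element $f\in\Zhat\otimes[X,X']$ with $f_*(V)\subset V'$. It is symmetric monoidal under $(X,V)\wedge(X',V')\coloneqq(X\wedge X',V\otimes V')$.
\end{definition}

For finite $X$ we abbreviate $\widehat X\coloneqq S\Zhat\wedge X$. As in Section~\ref{sec:rational}, there are no non-zero maps from rational spectra to $\widehat X$. The cofibre of $Y\to\widehat Y$ is rational, so together with \eqref{equ:finite} this gives
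\begin{equation}\label{equ:complete}
[\widehat Y,\widehat X]\cong[Y,\widehat X]\cong\Zhat\otimes[Y,X]\quad\text{for finite }X\text{ and }Y.
\end{equation}
This identification respects composition, and hence the action on homotopy groups, because a homomorphism $\Zhat\otimes M\to\Zhat\otimes M'$ with $M$ and $M'$ finitely generated is determined by its restriction to $M$.

\begin{lemma}\label{lem:arithmetic}
The symmetric monoidal functor $\SW\to\G$, $X\mapsto(X,HX)$, is an equivalence.
\end{lemma}

\begin{proof}
A finitely generated abelian group $M$ is the pullback of $\Zhat\otimes M\to\A\otimes M\leftarrow\Q\otimes M$. Applied to $M=[X,X']$, this says that the functor is fully faithful.

Given an object $(X,V)$, let $W$ be the rational spectrum with $\pi_*W=(\A\otimes HX)/V$, and let $f\colon Y\to\widehat X$ be the fibre of the evident map $\widehat X\to W$. The image $L$ of $\pi_n\widehat X$ in $\A\otimes V_n$ is a finitely generated $\Zhat$-submodule that spans over $\Q$. For a lattice $\Lambda\subset V_n$ there is thus an integer $N\ge1$ with
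\[N(\Zhat\otimes\Lambda)\subset L\subset N^{-1}(\Zhat\otimes\Lambda).\]
As $\A=\Q+N\Zhat$, the first inclusion shows that $\pi_n\widehat X\to\pi_nW$ is surjective. The second shows that $L\cap V_n\subset N^{-1}\Lambda$, and since $\pi_n\widehat X\to L$ has finite kernel, $\pi_nY$ is finitely generated. So $Y$ is bounded below and of finite type. It has the same mod $p$ homology as $X$ for every $p$, so its integral homology vanishes in large degrees, and $Y$ is finite.

By \eqref{equ:complete}, the map $f$ extends to $\widehat f\colon\widehat Y\to\widehat X$. The fibre of $\widehat f$ is rational and receives no non-zero maps from rational spectra, so $\widehat f$ is an equivalence. By construction it maps $HY$ into $V$, and thus onto $V$ for dimension reasons. It is therefore an isomorphism $(Y,HY)\cong(X,V)$.
\end{proof}

\subsection{Proof of Theorem \ref{athm:equivalences}}
From now on we identify $\SW$ with $\G$ by means of Lemma~\ref{lem:arithmetic}. For $u\in\Zhat^\times$, let $u^{\deg}$ be the automorphism of $\A\otimes HX$ that multiplies by $u^n$ in degree $n$. It commutes with all graded $\A$-linear maps and is compatible with tensor products, so
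\[F_u(X,V)\coloneqq(X,u^{\deg}V),\qquad F_u(f)\coloneqq f\]
defines a symmetric monoidal functor $F_u\colon\G\to\G$. We have $F_uF_v=F_{uv}$ and $F_{\pm1}=\id$. We identify $F_uS^n$ with $S^n$ along the isomorphism $u^n\colon S^n\to F_uS^n$. For $n=1$, this and the monoidal structure give a natural isomorphism $F_u\Sigma\cong\Sigma F_u$.

\begin{lemma}\label{lem:action}
For $k>0$ and $\theta\in\pi_k(S)$, we have $F_u(\theta)=u^k\theta$ and $F_u(\cone(\theta))\cong\cone(u^{k+1}\theta)$.
\end{lemma}

\begin{proof}
The group $\pi_k(S)$ is finite, so it is a $\Zhat$-module. Under our identifications, $F_u(\theta)$ is the composition of $u^k\colon S^k\to F_uS^k$ with $\theta$, which gives the first claim. For the second, set $a\coloneqq u^{k+1}$. The maps $a$ on $\widehat{S^k}$ and $\id$ on $\widehat{S^0}$ form an isomorphism from the arrow $a\theta$ to the arrow $\theta$, so they induce an equivalence from $S\Zhat\wedge\cone(a\theta)$ to $S\Zhat\wedge\cone(\theta)$. The rational homology of either cone is one-dimensional in degrees $0$ and $k+1$ and zero otherwise. In terms of the cells, the equivalence acts by $1$ in degree $0$ and by $a$ in degree $k+1$. Hence it maps $H\cone(a\theta)$ onto $u^{\deg}H\cone(\theta)$, and it is the required isomorphism in $\G$.
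\end{proof}

\begin{lemma}\label{lem:signs}
Let $u,v\in\Zhat^\times$. If $\cone(u\theta)\simeq\cone(v\theta)$ for all $k>0$ and $\theta\in\pi_k(S)$, then $u=\pm v$.
\end{lemma}

\begin{proof}
An equivalence between these two-cell complexes can be made cellular. It then has degree $\pm1$ on each cell, so $u\theta=\pm v\theta$. The image of the $J$-homomorphism in $\pi_{4m-1}(S)$ is cyclic, and its order is a multiple of the denominator of $B_{2m}/4m$ \cite{Adams}. By von Staudt's theorem, this denominator is divisible by any given $N$ once $m$ is divisible by $N\varphi(N)$. So there are elements $\theta$ of every finite order, and $u\equiv\pm v$ modulo $n!$ for all $n$. One of the two signs occurs for infinitely many $n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{athm:equivalences}]
Suppose that $F_u$ is isomorphic to the identity, or that it is exact for some choice of isomorphism $F_u\Sigma\cong\Sigma F_u$. In both cases $F_u(\cone(\theta))\simeq\cone(F_u\theta)$ for all $\theta\in\pi_k(S)$ with $k>0$. Applying this to $u^{-k}\theta$ and using Lemma~\ref{lem:action}, we find $\cone(u\theta)\simeq\cone(\theta)$, so $u=\pm1$ by Lemma~\ref{lem:signs}.

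It remains to show that $u=\pm1$ if there is a self-equivalence $F$ of $\SH$ whose restriction to $\SW$ is isomorphic to $F_u$. Consider the cofibre sequences
\[S^0\overset{n}{\lra}S^0\overset{i_n}{\lra}M_n\overset{d_n}{\lra}S^1\qquad\text{and}\qquad S^0\overset{l}{\lra}S\Q\overset{q}{\lra}M\overset{d}{\lra}S^1,\]
where $n\ge1$ and $l$ is the unit. The maps $\id\colon S^0\to S^0$ and $l/n\colon S^0\to S\Q$ extend to a morphism from the first to the second, so there are maps $t_n\colon M_n\to M$ with $t_ni_n=q\circ(l/n)$ and $dt_n=d_n$. Moreover $d$ is zero on $\pi_1$, since $l$ is injective on $\pi_0$.

Since $HM_n=0$, we have $F_uM_n=M_n$. Under our identifications of the spheres, $F_u(i_n)=i_n$ and $F_u(d_n)=u^{-1}d_n$. Like any equivalence of additive categories, $F$ is additive, so it preserves rational spectra. Applying $F$ to the data above thus gives a rational spectrum $Q'$ and maps
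\[S^0\overset{l'}{\lra}Q'\overset{q'}{\lra}M'\overset{d'}{\lra}S^1\qquad\text{and}\qquad t'_n\colon M_n\lra M'\]
such that $d'$ is zero on $\pi_1$ and
\[q'l'=0,\qquad d'q'=0,\qquad t'_ni_n=q'\circ(l'/n),\qquad d't'_n=u^{-1}d_n .\]
As $Q'$ is rational, $l'=\alpha l$ for some $\alpha\colon S\Q\to Q'$. As $q'\alpha l=0$, we have $q'\alpha=\beta q$ for some $\beta\colon M\to M'$. As $d'\beta q=d'q'\alpha=0$, we have $d'\beta=b\cdot d$ for some $b\in[S^1,S^1]=\Z$. Now
\[\beta t_ni_n=\beta q\circ(l/n)=q'\circ(l'/n)=t'_ni_n,\]
so $t'_n-\beta t_n=s_nd_n$ for some $s_n\in\pi_1M'$. Since $d's_n=0$, it follows that
\[u^{-1}d_n=d't'_n=d'\beta t_n=b\cdot dt_n=b\cdot d_n .\]
The class $d_n$ generates $[M_n,S^1]\cong\Z/n$, so $u^{-1}\equiv b$ modulo every $n$. Hence $u^{-1}=b$ is an integer that is a unit in $\Zhat$, and so $u=\pm1$.
\end{proof}

\begin{corollary}\label{cor:triangulations}
For every $u\in\Zhat^\times$, the category $\SW$ with its usual suspension has a triangulation $\Delta_u$ for which the usual smash product is exact in each variable, and in which the cone of $\theta\in\pi_k(S)$ for $k>0$ is the ordinary mapping cone of $u\theta$. If $\Delta_u=\Delta_v$, then $u=\pm v$.
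\end{corollary}

\begin{proof}
Transport the standard triangulation along the symmetric monoidal equivalence $F_u$. By Lemma~\ref{lem:action} we have $\theta=F_u(u^{-k}\theta)$, so its cone in $\Delta_u$ is $F_u(\cone(u^{-k}\theta))\cong\cone(u\theta)$. The last claim now follows from Lemma~\ref{lem:signs}.
\end{proof}

\begin{remark}
The obstruction to extending $F_u$ is caused by phantom maps. The quotient of $\SH$ by the ideal of phantom maps is the category of homology theories, which is the Ind-completion of the ordinary category $\SW$ \cite{CS}. So all the $F_u$ do extend to self-equivalences of this quotient, although for $u\neq\pm1$ they do not lift to $\SH$.
\end{remark}

\end{document}
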